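\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
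\newcommand{\cS}{\mathcal{S}}
\newcommand{\Br}{\mathrm{Br}}

\title{\bf Brauer pairs, elementary abelian subgroups\\ and $e$-split Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rossi proved that, for suitable non-defining primes $\ell$, the complex of Brauer pairs of an $\ell$-block of a finite reductive group has the equivariant homotopy type of a complex built from $e$-split Levi subgroups and their blocks. We give a simpler proof. A computation with the root lattice shows that the $e$-split Levi subgroups are exactly the connected centralisers of the elementary abelian $\ell$-subgroups. The equivalence then comes from two explicit maps, neither of which changes the block.
\end{abstract}

\section*{Introduction}

Quillen \cite{Qui78} showed that the Brown complex of a finite reductive group $\G^F$, taken at the defining prime, has the homotopy type of the building. At a prime $\ell$ not dividing the order $q$ of the field of definition, Rossi \cite{Ros-Brown} found that the role of the building is played by the proper $e$-split Levi subgroups of Brou\'e and Malle \cite{BM92}, where $e$ is the order of $q$ modulo $\ell$.

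In \cite{Ros-Pairs} he refined this to a statement about a single $\ell$-block $B$. On one side is the poset $\cS_\ell^\star(B)$ of non-trivial $B$-Brauer pairs. On the other is the poset $\cL_e^\star(B)$ of pairs $(\bL,b)$, where $\bL$ is a proper $e$-split Levi subgroup and $b$ is a block of $\bL^F$ that induces to $B$ in the sense of Cabanes and Enguehard \cite{CE99}. Our purpose is to give a simpler proof of his theorem. We write $\Delta$ for the order complex of a poset.

\begin{theoA}[{\cite[Theorem A]{Ros-Pairs}}]
\label{thm:A}
Let $\G$ be a connected reductive group over an algebraically closed field of characteristic $p$, with a Frobenius endomorphism $F$ defining an $\mathbb{F}_q$-structure. Let $\ell\in\pi(\G,F)$ (see Definition \ref{def:primes}) be a prime not dividing $|\bZ(\G)^F|$, and let $e$ be the order of $q$ modulo $\ell$. For every $\ell$-block $B$ of $\G^F$ with non-trivial defect, the complexes $\Delta(\cS_\ell^\star(B))$ and $\Delta(\cL_e^\star(B))$ are $\G^F$-homotopy equivalent.
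\end{theoA}

The proof in \cite{Ros-Pairs} applies Quillen's fibre theorem three times, passing through abelian and then almost-centric Brauer pairs. The connected centraliser of an abelian $\ell$-subgroup need not be $e$-split, so it is enlarged to an $e$-split Levi subgroup. The blocks must then be transported to the larger group, and one needs to know that this group is still proper, a fact imported from \cite[Lemma 3.10]{Ros-Brown}. The same enlargement is used in \cite{Ros-Brown} and \cite{RS24}.

We show that for \emph{elementary} abelian subgroups there is nothing to enlarge. For an $F$-stable closed subgroup $\bH$ of $\G$, put
\[\Omega(\bH):=\{z\in\bZ(\bH)^F\mid z^\ell=1\}.\]

\begin{theoA}
\label{thm:B}
Let $\G$, $F$, $\ell$ and $e$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item Every elementary abelian $\ell$-subgroup $E$ of $\G^F$ lies in a $\Phi_e$-torus $\bS$ with $\bC_\G^\circ(E)=\bC_\G(\bS)$. In particular $\bC_\G^\circ(E)$ is $e$-split. Moreover $\bC_{\G^F}(E)=\bC_\G^\circ(E)^F$.
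\item Every $e$-split Levi subgroup $\bL$ satisfies $\bL=\bC_\G^\circ(\Omega(\bL))$.
\end{enumerate}
\end{theoA}

Given this, the maps $(E,b)\mapsto(\bC_\G^\circ(E),b)$ and $(\bL,b)\mapsto(\Omega(\bL),b)$ are homotopy inverse to each other, and Theorem \ref{thm:A} follows in a few lines. Apart from standard facts on posets, Brauer pairs and reductive groups, we quote only \cite[Theorem 2.5]{CE99}, the result by which $\cL_e^\star(B)$ is defined. No lemma of \cite{Ros-Brown} or \cite{Ros-Pairs} is assumed.

The idea of comparing the two posets through centralisers and central $\ell$-subgroups is Rossi's, and builds on the work of Cabanes and Enguehard. We know of no reference for Theorem \ref{thm:B} in this form. Its closest precursors are \cite[Propositions 13.16 and 13.19, Theorem 22.2]{CE04} and \cite[Lemma 3.10]{Ros-Brown}; see also \cite[Section 4.10]{GLS98} for the simple groups. In its proof we replace $q$ by an $\ell$-adic root of unity and split off the $\ell'$-part of the twist, a device borrowed from the untwisting arguments of Broto and M{\o}ller \cite{BMo07} and of Grodal and Lahtinen \cite{GL20}.

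Section \ref{sec:pairs} recalls the reduction to elementary abelian Brauer pairs. Theorem \ref{thm:B} is proved in Section \ref{sec:centralisers}, and Theorem \ref{thm:A} is deduced from it in Section \ref{sec:equivalence}.

\section{Preliminaries on Brauer pairs}
\label{sec:pairs}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $\ell$. We identify blocks with their idempotents over $k$. A \emph{Brauer pair} $(Q,b)$ consists of an $\ell$-subgroup $Q$ of $G$ and a block $b$ of $\bC_G(Q)$. We need two properties of the inclusion of Brauer pairs (see \cite{AB79} or \cite[Section 6.3]{Lin18}). Let $(P,c)$ be a Brauer pair and $Q\leq P$.
\begin{enumerate}[label=(B\arabic*)]
\item There is exactly one block $b$ of $\bC_G(Q)$ with $(Q,b)\leq(P,c)$.
\item If $P$ is abelian, then $b$ is characterised by $\Br_P(b)c\neq0$. Here the Brauer map $\Br_P$ deletes from $b$ the terms lying outside $\bC_G(P)$.
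\end{enumerate}
For a block $B$ of $G$, let $\cS_\ell^\star(B)$ be the $G$-poset of pairs $(Q,b)\geq(1,B)$ with $Q\neq1$. Let $\cA_\ell^\star(B)$ be the subposet where $Q$ is elementary abelian.

We also use two facts about equivariant order-preserving maps $f,g:\mathcal{X}\to\mathcal{Y}$ of finite $G$-posets, due to Quillen \cite[Section 1]{Qui78} and, equivariantly, to Th\'evenaz and Webb \cite{TW91}.
\begin{enumerate}[label=(H\arabic*)]
\item If $f(x)\leq g(x)$ for all $x$, then $\Delta(f)$ and $\Delta(g)$ are $G$-homotopic.
\item If $f^{-1}(\mathcal{Y}_{\leq y})$ is $G_y$-contractible for all $y$, then $\Delta(f)$ is a $G$-homotopy equivalence.
\end{enumerate}
The next lemma is Quillen's \cite[Proposition 2.1]{Qui78} with blocks attached, as noted in \cite[Remark 1.3]{Ros-Pairs}.

\begin{lem}
\label{lem:Quillen}
The inclusion $\cA_\ell^\star(B)\subseteq\cS_\ell^\star(B)$ induces a $G$-homotopy equivalence.
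\end{lem}

\begin{proof}
Let $(Q,b)\in\cS_\ell^\star(B)$. By (B1), the members of $\cA_\ell^\star(B)$ below $(Q,b)$ form a copy of the poset of non-trivial elementary abelian subgroups $E$ of $Q$, compatibly with the action of the stabiliser of $(Q,b)$. Put $A=\Omega_1(\bZ(Q))\neq 1$. The inequalities $E\leq EA\geq A$ contract this poset equivariantly, by (H1). Now apply (H2).
\end{proof}

\section{Centralisers of elementary abelian $\ell$-subgroups}
\label{sec:centralisers}

Let $\G_{\rm sc}$ be the simply connected cover of $[\G,\G]$, and let $(\G^*,F^*)$ be dual to $(\G,F)$.

\begin{defin}[{\cite[Definition 3.1]{Ros-Pairs}}]
\label{def:primes}
A prime $\ell$ belongs to $\pi(\G,F)$ if the following hold:
\begin{enumerate}
\item $\ell$ is odd, good for $\G$, and prime to $q$ and to $|\bZ(\G_{\rm sc})^F|$;
\item $\ell\neq3$ if $(\G,F)$ has a rational component of type ${}^3\mathbf{D}_4$, that is, if some power of $F$ stabilises a simple component of type $\mathbf{D}_4$ and induces a triality on it;
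\item $\ell$ is prime to $|\bZ(\G)^F:\bZ^\circ(\G)^F|$ and to $|\bZ(\G^*)^{F^*}:\bZ^\circ(\G^*)^{F^*}|$.
\end{enumerate}
\end{defin}

From now on the hypotheses of Theorem \ref{thm:A} are in force, so that $\Omega(\G)=1$. Condition (iii) will not be needed. Goodness is used in the following form: if $\Sigma$ is the root system of $\G$ and $\Psi$ is a closed subsystem, then $\ZZ\Sigma/\ZZ\Psi$ has no $\ell$-torsion \cite[Chapter I, Section 4]{SS70}.

We recall the language of \cite{BM92} (see also \cite[Sections 22 and 25]{MT11}). On the character group $X$ of an $F$-stable torus $\bT$, the map $\chi\mapsto\chi\circ F$ equals $q\phi$ for an automorphism $\phi$ of finite order. If $\bT$ is maximal, then $\phi$ permutes the roots. One calls $\bT$ a \emph{$\Phi_e$-torus} if $\Phi_e(\phi)=0$, where $\Phi_e$ is the $e$-th cyclotomic polynomial. A product of commuting $\Phi_e$-tori is again a $\Phi_e$-torus. The \emph{$e$-split Levi subgroups} are the centralisers of $\Phi_e$-tori; like all centralisers of tori, they are connected.

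The group $\Omega(\bT)$ is dual to $X/(\ell X+(q\phi-1)X)$. If $\bT$ is a $\Phi_e$-torus, then $\phi^e=1$ with $e\mid\ell-1$. So $\phi$ is diagonalisable modulo $\ell$, and its characteristic polynomial is a power of $\Phi_e$. As $q^{-1}$ is a simple root of $\Phi_e$ modulo $\ell$, we get
\begin{equation}
\label{eq:rank}
|\Omega(\bT)|=\ell^{\,\dim\bT/\deg\Phi_e}\qquad\text{for every $\Phi_e$-torus $\bT$.}
\end{equation}

The following lemma is a standard consequence of Steinberg's theorem that centralisers of semisimple elements in $\G_{\rm sc}$ are connected \cite[Theorem 14.16]{MT11}.

\begin{lem}
\label{lem:connected}
Let $g,s\in\G^F$ with $s^\ell=1$. If $[g,s]\in\bZ(\G)$, then $g\in\bC_\G^\circ(s)$.
\end{lem}

\begin{proof}
Choose $\tilde g,\tilde s\in\G_{\rm sc}$ mapping to $g,s$ modulo $\bZ(\G)$. They are unique up to central factors, so $z=[\tilde g,\tilde s]$ is fixed by $F$. Both $z$ and $\tilde s^{\,\ell}$ are central, whence $z^\ell=[\tilde g,\tilde s^{\,\ell}]=1$. As $\ell\nmid|\bZ(\G_{\rm sc})^F|$, we have $z=1$. Thus $\tilde g$ lies in the connected group $\bC_{\G_{\rm sc}}(\tilde s)$. The image of this group lies in $\bC_\G^\circ(s)$, and so does $\bZ(\G)$.
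\end{proof}

We come to the main step.

\begin{prop}
\label{prop:key}
Every $s\in\G^F$ with $s^\ell=1$ lies in a $\Phi_e$-torus that is central in $\bC_\G^\circ(s)$.
\end{prop}

\begin{proof}
Choose an $F$-stable maximal torus $\bT$ of $\bH=\bC_\G^\circ(s)$. It contains $s$ and is maximal in $\G$. Let $X$ be its character group, $\Sigma\subseteq X$ the root system of $\G$, and $W$ the Weyl group. The root system of $\bH$ is the $\phi$-stable closed subsystem $\Psi=\{\alpha\in\Sigma\mid\alpha(s)=1\}$ \cite[Theorem 14.2]{MT11}. Let $\bS$ be the identity component of the common kernel of the characters in
\[X_0=\ZZ\Psi+\Phi_e(\phi)X.\]
It is a $\Phi_e$-torus, central in $\bH$. To see that $s\in\bS$, we must show that $\chi(s)=1$ whenever $\chi\in X$ has a non-zero multiple in $X_0$.

Let $\zeta\in\ZZ_\ell$ be the primitive $e$-th root of unity congruent to $q$ modulo $\ell$, and let $\sigma=\zeta\phi$ act on $\widehat X=\ZZ_\ell\otimes X$. Evaluation at $s$ is defined on $\widehat X/\ell\widehat X=X/\ell X$, and it is $\sigma$-invariant because $F(s)=s$. It therefore factors through
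\[M=\widehat X/\big(\ZZ_\ell\Psi+(\sigma-1)\widehat X\big).\]
Since $\phi$ acts on $M$ as the root $\zeta^{-1}$ of $\Phi_e$, the image of $X_0$ in $M$ is zero. So \emph{it suffices to prove that $M$ is torsion-free.}

We first pass to the root lattice. Put $C=\widehat X/\ZZ_\ell\Sigma$ and $N=\ZZ_\ell\Sigma/\ZZ_\ell\Psi$. The group $C/(\ell C+(\sigma-1)C)$ is dual to $\Omega(\G)=1$. By Nakayama's lemma $\sigma-1$ is surjective on the Noetherian module $C$, and hence bijective. The snake lemma for $0\to N\to\widehat X/\ZZ_\ell\Psi\to C\to0$ now gives
\[M\cong N/(\sigma-1)N.\]
As $\ell$ is good, $N$ is torsion-free. It is the direct sum of the images $N_i$ of the $\ZZ_\ell\Sigma_i$, where $\Sigma_i$ runs over the irreducible components of $\Sigma$, and $\sigma$ permutes these summands. If the $\phi$-orbit of $\Sigma_i$ has length $m$, then this orbit contributes to $M$ the direct summand $N_i/(\sigma^m-1)N_i$. We claim that $\sigma^m$ acts on $N_i$ with order prime to $\ell$. Granting this, averaging over the powers of $\sigma^m$ embeds that summand in $N_i$, and so $M$ is torsion-free.

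To prove the claim, choose a positive multiple $r$ of $e$, prime to $\ell$, such that $u=\sigma^{mr}=\phi^{mr}$ has $\ell$-power order. The diagram automorphism of $\Sigma_i$ induced by $\phi^m$ has order at most $2$, or order $3$ in rational type ${}^3\mathbf{D}_4$. By hypothesis this order is prime to $\ell$. Hence $u$ acts on $\Sigma_i$, and likewise on each component in its orbit, as an element of the Weyl group. Let $w\in W$ agree with $u$ on the components in this orbit and fix all other roots. Then $w$ commutes with $\phi$, so by Lang's theorem it is represented by some $n\in\mathbf{N}_\G(\bT)^F$. Evaluation at $s$ is $u$-invariant, so $(w\alpha)(s)=\alpha(s)$ for all $\alpha\in\Sigma$. This says that $[n,s]\in\bZ(\G)$, and Lemma \ref{lem:connected} gives $n\in\bH$. Thus $w$ is a product of reflections in roots of $\Psi$, and so acts trivially on $N$. Therefore $(\sigma^m)^r=u$ is trivial on $N_i$, as claimed.
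\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) For $s\in E$ let $\bS_s$ be a torus as in Proposition \ref{prop:key}. Its centraliser is connected, centralises $s$ and contains $\bC_\G^\circ(s)$, so $\bC_\G(\bS_s)=\bC_\G^\circ(s)$. By Lemma \ref{lem:connected} this group contains $\bC_{\G^F}(s)$. In particular every $t\in E$ centralises $\bS_s$, whence $\bS_s\leq\bC_\G^\circ(t)=\bC_\G(\bS_t)$. The tori $\bS_s$ therefore commute, and their product $\bS$ is a $\Phi_e$-torus containing $E$. The group
\[\bC_\G(\bS)=\bigcap_{s\in E}\bC_\G^\circ(s)\]
is connected, centralises $E$, and contains both $\bC_\G^\circ(E)$ and $\bC_{\G^F}(E)$. This proves (i).

(ii) Write $\bL=\bC_\G(\bS')$ for a $\Phi_e$-torus $\bS'$, and let $\bS$ be given by (i) for $E=\Omega(\bL)$. Then $\bL\leq\bC_\G^\circ(E)=\bC_\G(\bS)$, so $\bS\bS'$ is a $\Phi_e$-torus in the centre of $\bL$. Hence $\Omega(\bS\bS')\leq E\leq\Omega(\bS)$, and \eqref{eq:rank} forces $\bS\bS'=\bS$. Thus $\bC_\G^\circ(E)=\bC_\G(\bS)\leq\bC_\G(\bS')=\bL$.
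\end{proof}

\section{The homotopy equivalence}
\label{sec:equivalence}

We recall twisted block induction \cite[Theorem 2.5 and Notation 2.6]{CE99}. Let $\bK\leq\bL$ be $e$-split Levi subgroups of $\G$. Then $\bK$ is $e$-split in $\bL$, and $\ell$ is good for $\bL$. Through Deligne--Lusztig induction, each block $c$ of $\bK^F$ determines a block $\bR_\bK^\bL(c)$ of $\bL^F$, with the following property. Let $Z$ be the Sylow $\ell$-subgroup of $\bZ(\bK)^F$. If $\bC_\bL^\circ(Z)=\bK$ and $\bC_{\bL^F}(Z)=\bK^F$, then
\begin{equation}
\label{eq:CE}
\Br_Z\big(\bR_\bK^\bL(c)\big)\,c\neq0.
\end{equation}

\begin{defin}[{\cite[Definition 3.3]{Ros-Pairs}}]
For a block $B$ of $\G^F$, the $\G^F$-poset $\cL_e^\star(B)$ consists of the pairs $(\bL,b)$ with $\bL<\G$ an $e$-split Levi subgroup and $b$ a block of $\bL^F$ such that $\bR_\bL^\G(b)=B$. We have $(\bK,c)\leq(\bL,b)$ if $\bK\leq\bL$ and $\bR_\bK^\bL(c)=b$.
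\end{defin}

By Theorem \ref{thm:B} (i), a Brauer pair $(E,b)$ with $E$ elementary abelian already carries a block of an $e$-split Levi subgroup. It remains to match the order relations.

\begin{lem}
\label{lem:order}
Let $(E,b)$ and $(D,c)$ be Brauer pairs of $\G^F$ with $E\leq D$ elementary abelian, possibly trivial. Put $\bL=\bC_\G^\circ(E)$ and $\bK=\bC_\G^\circ(D)$. Then $(E,b)\leq(D,c)$ if and only if $b=\bR_\bK^\bL(c)$.
\end{lem}

\begin{proof}
Let $Z$ be as above. Theorem \ref{thm:B} (i) gives $D\leq Z$, so $\bK\leq\bC_\bL(Z)\leq\bC_\G(D)$. Taking identity components and $F$-fixed points, we obtain $\bC_\bL^\circ(Z)=\bK$ and $\bC_{\bL^F}(Z)=\bK^F=\bC_{\G^F}(D)$. Thus \eqref{eq:CE} holds, and $\Br_Z$ agrees with $\Br_D$ on the blocks of $\bL^F$. The lemma follows from (B1) and (B2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Define $\G^F$-equivariant maps
\begin{align*}
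\gamma:\cA_\ell^\star(B)&\to\cL_e^\star(B)^{\rm op}, & (E,b)&\mapsto(\bC_\G^\circ(E),b),\\
\omega:\cL_e^\star(B)^{\rm op}&\to\cA_\ell^\star(B), & (\bL,b)&\mapsto(\Omega(\bL),b).
\end{align*}
We check that they are well defined. By Theorem \ref{thm:B}, in both cases $b$ is a block of the required group. If $E\neq1$ then $\bC_\G^\circ(E)\neq\G$, because $\Omega(\G)=1$. If $\bL\neq\G$ then $\Omega(\bL)\neq1$, because $\bL=\bC_\G^\circ(\Omega(\bL))$. Lemma \ref{lem:order}, with $(1,B)$ as the smaller pair, shows that the images belong to $B$. The same lemma shows that both maps preserve order; for $\omega$, note that $\bK\leq\bL$ implies $\Omega(\bL)\leq\Omega(\bK)$, as $\bZ(\bL)$ lies in every maximal torus of $\bL$.

By Theorem \ref{thm:B} (ii), $\gamma\omega$ is the identity. In the other direction, $E\leq\Omega(\bC_\G^\circ(E))$ and these two groups have the same centraliser in $\G^F$, so (B2) gives $(E,b)\leq\omega\gamma(E,b)$. By (H1), $\Delta(\gamma)$ and $\Delta(\omega)$ are mutually inverse $\G^F$-homotopy equivalences. A poset and its opposite have the same order complex, so Lemma \ref{lem:Quillen} yields
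\[\Delta(\cL_e^\star(B))\simeq_{\G^F}\Delta(\cA_\ell^\star(B))\simeq_{\G^F}\Delta(\cS_\ell^\star(B)).\qedhere\]
\end{proof}

The proof realises $\Delta(\cL_e^\star(B))$, through $\omega$, as a subcomplex of $\Delta(\cS_\ell^\star(B))$ whose inclusion is a $\G^F$-homotopy equivalence. If the blocks are omitted throughout, the same two maps prove Rossi's theorem on the Brown complex \cite[Theorem A]{Ros-Brown}, with no use of representation theory.

\begin{thebibliography}{BM{\o}07}

\bibitem[AB79]{AB79}
J.~L. Alperin and M.~Brou\'e.
Local methods in block theory.
\emph{Ann. of Math. (2)} 110 (1979), 143--157.

\bibitem[BM{\o}07]{BMo07}
C.~Broto and J.~M. M{\o}ller.
Chevalley $p$-local finite groups.
\emph{Algebr. Geom. Topol.} 7 (2007), 1809--1919.

\bibitem[BM92]{BM92}
M.~Brou\'e and G.~Malle.
Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis.
\emph{Math. Ann.} 292 (1992), 241--262.

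\bibitem[CE99]{CE99}
M.~Cabanes and M.~Enguehard.
On blocks and twisted induction.
\emph{Adv. Math.} 145 (1999), 189--229.

\bibitem[CE04]{CE04}
M.~Cabanes and M.~Enguehard.
\emph{Representation theory of finite reductive groups}.
Cambridge University Press, 2004.

\bibitem[GLS98]{GLS98}
D.~Gorenstein, R.~Lyons and R.~Solomon.
\emph{The classification of the finite simple groups, Number 3}.
American Mathematical Society, 1998.

\bibitem[GL20]{GL20}
J.~Grodal and A.~Lahtinen.
String topology of finite groups of Lie type.
arXiv:2003.07852.

\bibitem[Lin18]{Lin18}
M.~Linckelmann.
\emph{The block theory of finite group algebras, Volume II}.
Cambridge University Press, 2018.

\bibitem[MT11]{MT11}
G.~Malle and D.~Testerman.
\emph{Linear algebraic groups and finite groups of Lie type}.
Cambridge University Press, 2011.

\bibitem[Qui78]{Qui78}
D.~Quillen.
Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
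\emph{Adv. Math.} 28 (1978), 101--128.

\bibitem[Ros23a]{Ros-Brown}
D.~Rossi.
The Brown complex in non-defining characteristic and applications.
arXiv:2303.13973.

\bibitem[Ros23b]{Ros-Pairs}
D.~Rossi.
The simplicial complex of Brauer pairs of a finite reductive group.
arXiv:2307.05250.

\bibitem[RS24]{RS24}
D.~Rossi and J.~Semeraro.
On $e$-local structures for $\mathbb{Z}_\ell$-spetses.
arXiv:2408.06132.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg.
Conjugacy classes.
In \emph{Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[TW91]{TW91}
J.~Th\'evenaz and P.~J. Webb.
Homotopy equivalence of posets with a group action.
\emph{J. Combin. Theory Ser. A} 56 (1991), 173--181.

\end{thebibliography}

\end{document}
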